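\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\prt}{\partial}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Drainage networks of random labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

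\begin{document}

\begin{abstract}
We determine the large scale geometry of a random labeling of the $d$-dimensional torus with $N$ vertices, conditioned on having a single peak, for every $d\geq 2$. The gradient lines form a spanning tree which behaves like an optimal river network. Up to logarithmic factors, the fraction of vertices with at least $s$ descendants is $s^{-(d-1)/d}$, and every branch with $s$ vertices has height $s^{1/d}$. Up to the same factors, the set of the $k$ highest vertices has diameter $k$ until it spans the torus, and is afterwards a network with mesh $(N/k)^{1/(d-1)}$. Its boundary has the exact order $\min(k,N-k)$. Long gradient lines are asymptotically geodesic on all subpolynomial scales. In the plane, the tree minimizes the energy of optimal channel networks up to a constant factor. The proofs represent the labeling as first passage percolation tilted by the sum of all passage times.
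\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Assign the numbers $1,\dots,N$ to the vertices of a graph uniformly at random, and condition on the event that there is only one peak (local maximum). The set $\calC_k$ of the $k$ vertices with the highest labels is then connected for every $k$. So the labeling is a growth process, the one in which all growth histories are equally likely. What does this process look like on a large torus?

The question comes from the work of Burdzy and Pal. Their simulations in \cite{twinp} show a picture with no resemblance to the Eden model \cite{Eden}, in which a uniformly chosen boundary vertex is added at each step. In \cite[Sec.~2.1]{flood} they suggest that the two models lie in different universality classes. Two rigorous results support the simulations. On a discrete square, the boundary of $\calC_k$ has $N^{1-o(1)}$ vertices for most $k$ \cite[Thm.~4.2]{twinp}. On a ladder of fixed width, a monotone path running from the peak along the whole ladder is nearly geodesic \cite[Thm.~5.1]{twinp}; the analogous statement for tori was left open. The theory of floodings in \cite{flood} describes the process on graphs with finely subdivided edges, which are locally one-dimensional.

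In this article we find the scaling exponents on the torus with side $n$ and $N=n^d$ vertices, in every dimension $d\geq2$. Join each vertex to its neighbor with the highest label. This gives a spanning tree, which we view as a system of rivers flowing into the peak. Let $D_v$ be the number of vertices that drain through $v$. In the following summary, $\approx$ denotes equality up to powers of $\log n$.

\begin{itemize}
\item The fraction of vertices with $D_v\geq s$ is $\approx s^{-(d-1)/d}$ (Theorem \ref{exponents}). Here the corrections are only powers of $\log s$, so the exponent survives in infinite volume (Corollary \ref{infinite}).
\item For every vertex $v$, the longest river ending at $v$ has length $\approx D_v^{1/d}$ (Theorem \ref{hack}). In hydrology a relation of this type is called Hack's law \cite{Hack}.
\item For $k\leq n$, the diameter of $\calC_k$ is $\approx k$. For $n\leq k<N/2$, the cluster is a network with mesh $\approx (N/k)^{1/(d-1)}$ spread over the whole torus (Theorem \ref{exponents} and Corollary \ref{growth}). By contrast, an Eden cluster with $k$ vertices has diameter of order $k^{1/d}$; see \cite{ADH}.
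\item The boundary of $\calC_k$ has the exact order $\min(k,N-k)$ (Theorem \ref{boundary}). Long rivers are asymptotically geodesic on every scale $n^{o(1)}$ (Theorem \ref{straight}). These are the counterparts for tori of the two theorems of \cite{twinp} quoted above.
\item For $d=2$, there are no logarithmic corrections to the mesh at most scales, nor to the diameter for $(\log n)^2\leq k\leq n^{1-\eps}$. Moreover, $\sum_v \sqrt{D_v}$ has the exact order $N\log N$ (Theorem \ref{plane}).
\end{itemize}

The last sum is the energy that defines optimal channel networks, a standard model of river basins \cite{RI}. Its minimum over all spanning trees has order $N\log N$ \cite{MCFCB,BBB}. Thus the planar labeling, whose definition involves no optimization, is within a constant factor of the optimum. Its exponents agree with those found in \cite{MCFCB} for the minimizers. They differ from those of directed drainage models, where the Hack exponent is $2/3$ \cite{RSS}.

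Let us describe the method. The Eden model is first passage percolation with independent exponential weights on vertices. Our labeling is also first passage percolation, but the density of the weights is proportional to $e^{-H}$, where $H$ is the sum of the passage times from the peak to all vertices. On a tree, this elementary representation reduces to the product formula \cite[(6.1)]{twinp}, whose continuum version is \cite[Prop.~4.8]{flood}. On the torus, it lets us open new rivers and close old ones at an explicit cost in probability. A typical labeling cannot be improved much by any such operation, and this forces the exponents.

Several ideas come from elsewhere. The proof of Theorem \ref{hack} is modeled on regularity arguments for the landscape function in branched transport \cite{San}, where the cost of a river is a positive power of its flow. Hierarchical networks, which we use for comparison, appear in the papers on channel networks cited above. They were also used by Bouch \cite{Bouch} (see also \cite{Tasaki}) to construct lattice trees with factorially many growth histories. Labelings with one peak are known in combinatorics as successive vertex orderings; see \cite{FHPTZ,AEL} for exact enumeration formulas. Our proofs do not depend on any of these results.

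The papers \cite{twinp,flood} also ask whether two peaks on a square torus are typically at a distance comparable to its diameter. We do not settle that question; see Remark \ref{open}.

The article is organized as follows. Section \ref{prel} contains the first passage representation and all the estimates derived from it. The exponents for typical vertices are found in Section \ref{sec:exp}, and estimates valid for all vertices in Section \ref{sec:hack}. Section \ref{sec:plane} is devoted to the plane. Section \ref{sec:local} deals with boundaries of clusters and straightness of gradient lines.

\section{Preliminaries}\label{prel}

Fix $d\geq 2$. Let $\calV=(\Z/n\Z)^d$, with coordinates represented by $0,\dots,n-1$, and put
\[
N=n^d,\qquad \beta=(d-1)/d,\qquad \lambda=\lceil\log n\rceil .
\]
We write $v\lra y$ for adjacent vertices, $\dist$ for the graph distance and $B(v,r)$ for the closed ball. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. We always assume that $n$ is large. An event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$.

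\subsection{Labelings and gradient lines}

A labeling is a bijection $L:\calV\to\{1,\dots,N\}$. A peak is a vertex whose label exceeds the labels of all its neighbors. By symmetry we may fix the position of the peak, so we let $\P$ be the uniform distribution on labelings whose only peak is the origin $o$. Let $\calC_k$ be the set of the $k$ vertices with the highest labels. Let $\prt\calC_k$ be the set of vertices outside $\calC_k$ with a neighbor in $\calC_k$.

For $v\neq o$, let $p(v)$ be the neighbor of $v$ with the highest label. The \emph{gradient line} of $u$ is the path $\gamma^u=(u,p(u),p(p(u)),\dots,o)$. The \emph{basin} of $v$ is the set $\{u: v\in\gamma^u\}$, and $D_v$ is its cardinality. Note that $D$ strictly increases along gradient lines. For $1\leq s\leq N$, the set
\[
S_s=\{v: D_v\geq s\}
\]
is connected and contains $o$.

\subsection{Connected sets}

The following facts are standard. Part (iii) goes back to \cite{Few}.

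\begin{lemma}\label{geom}
(i) At most $(2d)^{2j}$ connected sets with $j$ vertices contain a given vertex.

(ii) If $\Gamma$ is connected and $r\geq1$, then at most $C(|\Gamma|r^{d-1}+r^d)$ vertices are within distance $r$ of $\Gamma$.

(iii) Any $j\geq1$ vertices in a ball of radius $r\geq 1$ are contained in a connected set with at most $Crj^\beta$ vertices.
\end{lemma}

\begin{proof}
A connected set with $j$ vertices is the range of a walk with fewer than $2j$ steps, started at any prescribed vertex of the set. This gives (i). Balls of radius $3r$ centered at every $\lceil r\rceil$-th position of the walk cover the $r$-neighborhood of the set, which gives (ii). In (iii), take the whole ball if $j>r^d$. Otherwise, take a grid of lines with spacing $\lceil rj^{-1/d}\rceil$ in a cube containing the ball, and join each of the given vertices to the grid by a shortest path.
\end{proof}

\subsection{First passage representation}

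For $x\in[0,\infty)^\calV$, the weight of a path is the sum of $x$ over its vertices, both endpoints included. Let $T_v(x)$ be the least weight of a path from $o$ to $v$, and let
\[
H(x)=\sum_{v\in\calV}T_v(x),\qquad Z=\int_{(0,\infty)^\calV}e^{-H(x)}\,dx .
\]
Let $X$ be a random vector with density $e^{-H}/Z$, and write $T_v=T_v(X)$.

\begin{proposition}\label{fpp}
Give the label $N+1-k$ to the vertex with the $k$-th smallest value of $T_v$. The resulting labeling has distribution $\P$. The order statistics of $(T_v)$ are distributed as those of $N$ independent exponential random variables with mean one.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of $t\in(0,\infty)^\calV$ such that every $v\ne o$ has a neighbor $y$ with $t_y<t_v$. Define $\Psi:\Omega\to(0,\infty)^\calV$ by
\[
\Psi(t)_o=t_o,\qquad \Psi(t)_v=t_v-\min_{y\lra v}t_y\quad (v\neq o).
\]
For $x\in(0,\infty)^\calV$ we have $T(x)\in\Omega$ and $\Psi(T(x))=x$. Conversely, let $t\in\Omega$ and $x=\Psi(t)$. We have $t_v\leq t_y+x_v$ whenever $y\lra v$, so $t\leq T(x)$. The path of steepest descent from $v$ ends at $o$ and has weight $t_v$, so $t=T(x)$. Hence $\Psi$ is a bijection.

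On each region where the relative order of the coordinates of $t$ is fixed, $\Psi$ is linear, and its matrix in that order is triangular with unit diagonal. So $\Psi$ preserves Lebesgue measure. Therefore $(T_v)$ has density proportional to $\exp(-\sum_v t_v)$ on $\Omega$. In other words, it is a family of independent exponentials conditioned on $\Omega$. The event $\Omega$ depends only on the relative order of the coordinates, which is uniform and independent of the order statistics.
\end{proof}

From now on the labeling is constructed from $X$ in this way. We have $T_v=X_v+T_{p(v)}$ for $v\ne o$, and so
\begin{equation}\label{linear}
T_u=\sum_{v\in\gamma^u}X_v,\qquad H(X)=\sum_v D_vX_v,\qquad H(x)\leq \sum_v D_vx_v\quad\text{for all }x.
\end{equation}
More generally, we can bound $H(x)$ from above by choosing any route from each vertex to $o$ and adding up the weights of the routes.

\subsection{Changing the weights}

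For deterministic $\delta\in(0,\infty)^\calV$, let $\delta X=(\delta_vX_v)_{v\in\calV}$. A linear change of variables gives
\begin{equation}\label{scale}
\E\exp\big(H(X)-H(\delta X)\big)=\prod_v\delta_v^{-1}.
\end{equation}
Take $\delta=1-\theta$ on a deterministic set $\Gamma$ and $\delta=1$ elsewhere. Then \eqref{linear} and \eqref{scale} yield
\begin{equation}\label{laplace}
\E\exp\Big(\theta\sum_{v\in\Gamma}D_vX_v\Big)\leq(1-\theta)^{-|\Gamma|},\qquad -\infty<\theta<1 .
\end{equation}

Let $x^\Gamma$ be the vector obtained from $x$ by setting the coordinates in $\Gamma$ to zero. The \emph{gain} from opening a river along $\Gamma$ is
\[
G(\Gamma)=H(X)-H(X^\Gamma).
\]
The next two lemmas bound the gain from below and from above.

\begin{lemma}\label{gain}
Suppose that $\Gamma$ is connected, $y\in\Gamma$, $Q\subset\calV$, and $b(u)\in\Gamma\cap\gamma^u$ for every $u\in Q$. Then
\[
G(\Gamma)\geq\sum_{u\in Q}(T_{b(u)}-T_y).
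\]
If $o\in\Gamma$, the term $T_y$ can be omitted.
\end{lemma}

\begin{proof}
Route $u\in Q$ along $\gamma^u$ to $b(u)$, then inside $\Gamma$ to $y$, and then along $\gamma^y$. The $X^\Gamma$-weight of this route is at most $T_u-T_{b(u)}+T_y$. If $o\in \Gamma$, take $y=o$ and note that $X^\Gamma_o=0$. The passage times of the other vertices do not increase.
\end{proof}

\begin{lemma}\label{cost}
Let $\Gamma$, $\eta$ and $\delta_v>0$, $v\in\Gamma$, be deterministic. Suppose that $H(x)\leq H(x^\Gamma)+\eta$ whenever $x_v\leq\delta_v$ for all $v\in\Gamma$. Then
\[
\E e^{G(\Gamma)/3}\leq\Big(e^\eta\prod_{v\in\Gamma}\frac4{\delta_v}\Big)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $Z_\Gamma$ be the integral of $e^{-H(x^\Gamma)}$ over the coordinates outside $\Gamma$, and let $Y=\sum_{v\in\Gamma}X_v$. Restricting the integral that defines $Z$ to $\{x_v\leq\delta_v,\ v\in\Gamma\}$ gives $Z\geq e^{-\eta}Z_\Gamma\prod_{v\in\Gamma}\delta_v$. Hence
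\[
\E e^{G(\Gamma)-Y}=Z_\Gamma/Z\leq e^\eta\prod_{v\in\Gamma}\delta_v^{-1}.
\]
By \eqref{laplace}, $\E e^{Y/2}\leq2^{|\Gamma|}$. Apply H\"older's inequality to $(e^{G(\Gamma)-Y})^{1/3}(e^{Y/2})^{2/3}$.
\end{proof}

\begin{definition}
For dyadic $w<n$, let $\Pi_w$ be the set of vertices with at least $d-1$ coordinates divisible by $w$. This is a grid of lines, and $|\Pi_w|\leq CNw^{1-d}$. A set $\Gamma\supset\Pi_w$ is a \emph{$w$-network} if $|\Gamma\setminus\Pi_w|\leq4dNw^{1-d}$ and every vertex of $\Gamma$ is joined to $\Pi_w$ by a path in $\Gamma$ with at most $dw$ steps.
\end{definition}

The estimates in the following proposition hold for all sets simultaneously. So we will be free to apply them to sets that depend on $X$.

\begin{proposition}\label{good}
With high probability, all of the following hold.

(i) For every $t>0$, $|\{v:T_v\leq t\}|\leq2Nt+C\lambda$.

(ii) For every connected set $\Gamma$,
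\[
c|\Gamma|-C\lambda\leq\sum_{v\in\Gamma}D_vX_v\leq C(|\Gamma|+\lambda).
\]
In particular, $X_v\leq C\lambda/D_v$ for every $v$.

(iii) For every set $\Gamma$, $G(\Gamma)\leq C\lambda|\Gamma|$.

(iv) For every dyadic $w<n$ and every $w$-network $\Gamma$,
\[
G(\Gamma)\leq CNw^{1-d}\log(2w).
\]

(v) Let $\Gamma$ and $\Sigma$ be connected. Let $\delta$ be equal to $1$ outside $\Gamma\cup\Sigma$ and constant on each of $\Gamma\setminus\Sigma$, $\Gamma\cap\Sigma$ and $\Sigma\setminus\Gamma$. Suppose that its values are ratios of positive integers not exceeding $N^3$. Then
\[
\sum_v\log\delta_v\leq H(\delta X)-H(X)+C(|\Gamma|+|\Sigma|+\lambda).
\]
\end{proposition}

\begin{proof}
(i) For $t=j/N$, the cardinality is binomial with mean at most $j$, by Proposition \ref{fpp}. So it exceeds $2j+2\log N$ with probability at most $N^{-2}$. Take a union bound over $1\leq j\leq N$ and use monotonicity in $t$.

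(ii) Apply \eqref{laplace} and Markov's inequality, with $\theta=1/2$ for the upper bound and $1-\theta=e(4d)^2$ for the lower bound. For suitable $c$ and $C$, each bound fails for a given $\Gamma$ with probability at most $N^{-2}(4d)^{-2|\Gamma|}$. Now use Lemma \ref{geom} (i).

(iii) Lemma \ref{cost} applies with $\delta_v=1/N$ and $\eta=|\Gamma|$. So, for large $C$, the bound fails for a given nonempty $\Gamma$ with probability at most $N^{-2|\Gamma|}$. The sum of these probabilities is $(1+N^{-2})^N-1$, which tends to 0.

(iv) Fix $w$ and $\Gamma$, and define $I$ by $2^Iw<n\leq2^{I+1}w$. For $v\in\Pi_w$, let $i(v)$ be the largest $i\leq I$ such that $v\in\Pi_{2^iw}$. Let $i(v)=0$ on the rest of $\Gamma$, and put $\delta_v=w^{-d}4^{-i(v)}$.

From any vertex of $\Pi_{2^iw}$ we can reach a vertex with all coordinates divisible by $2^{i+1}w$ in at most $d2^{i+1}w$ steps inside $\Pi_{2^iw}$, by decreasing the coordinates one at a time. Doing this for $i=0,\dots,I$ leads to $o$. So every vertex of $\Gamma$ is joined to $o$ by a path in $\Gamma$ with $\delta$-weight at most
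\[
C\sum_{i\geq0}2^iw\cdot w^{-d}4^{-i}\leq Cw^{1-d}.
\]
Suppose that $x\leq\delta$ on $\Gamma$. In an optimal path from $o$ to $v$ for $x^\Gamma$, replace the part up to the last visit to $\Gamma$ by such a path. This shows that $T_v(x)\leq T_v(x^\Gamma)+Cw^{1-d}$. Thus Lemma \ref{cost} applies with $\eta=CNw^{1-d}$. Moreover,
\[
\sum_{v\in\Gamma}\log(4/\delta_v)\leq C\sum_{i\geq0}N(2^iw)^{1-d}\big(\log(2w)+i\big)\leq CNw^{1-d}\log(2w).
\]
Every $w$-network is connected and contains $o$, so there are at most $\exp(CNw^{1-d})$ of them, by Lemma \ref{geom} (i). By Markov's inequality and a union bound, (iv) with a large constant fails for a given $w$ with probability at most $\exp(-Nw^{1-d})\leq e^{-n}$.

(v) By \eqref{scale}, for a fixed $\delta$ the quantity $H(X)-H(\delta X)+\sum_v\log\delta_v$ exceeds $y$ with probability at most $e^{-y}$. Given $|\Gamma|$ and $|\Sigma|$, there are at most $N^{20}(2d)^{2|\Gamma|+2|\Sigma|}$ choices of $(\Gamma,\Sigma,\delta)$. A union bound completes the proof.
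\end{proof}

The proofs of Theorems \ref{exponents}, \ref{hack}, \ref{plane} and \ref{straight} are deterministic arguments on the event described in Proposition \ref{good}. On this event $T_o=X_o\leq C\lambda/N$, so parts (i) and (ii) give
\begin{equation}\label{level}
o\in\{v:T_v\leq t\}\subset\calC_k\qquad\text{if } n\leq k\leq N\text{ and }\frac k{8N}\leq t\leq\frac k{4N}.
\end{equation}

\section{Critical exponents}\label{sec:exp}

Let $\tau_s(u)$ be the number of steps that $\gamma^u$ takes to reach $S_s$. We measure the mesh of $\calC_k$ by the median distance to it. More precisely, let $m_k$ be the least integer $r$ such that at least $N/2$ vertices are within distance $r$ of $\calC_k$.

\begin{theorem}\label{exponents}
With high probability, the following hold.

(i) For all $2\leq s\leq cN/\lambda^d$,
\[
c\,s^{-\beta}(\log s)^{1-d}\leq |S_s|/N\leq Cs^{-\beta}\log s .
\]
The upper bound holds for all $2\leq s\leq N$.

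(ii) For all $2\leq s\leq N$, we have $\sum_u\tau_s(u)\leq CNs^{1/d}\log s$.

(iii) For all $n\leq k<N/2$,
\[
c\,(N/k)^{1/(d-1)}\leq m_k\leq C(N/k)^{1/(d-1)}\big(\log (N/k)\big)^{d/(d-1)}.
\]
\end{theorem}

\begin{proof}
{\it Step 1}. We will show that
\begin{equation}\label{main}
\sum_{v\in S_s}D_vX_v\leq CNs^{-\beta}\log s,\qquad 2\leq s\leq N .
\end{equation}
Let $w$ be the largest dyadic number with $2w^d\leq s$, and let $\sigma=w^d$. We construct a set $A$ by moving from the leaves of the gradient tree towards $o$. Let $r(v)$ be the number of $u$ in the basin of $v$ such that $\gamma^u$ does not meet $A$ strictly before $v$. We put $v$ in $A$ if and only if $r(v)\geq\sigma$. The sets counted by $r(v)$, $v\in A$, are disjoint, so $|A|\leq N/w^d$.

Join each vertex of $A$ to $\Pi_w$ by a path with at most $dw$ steps. Together with $\Pi_w$, these paths form a $w$-network $\Gamma$. Let $b(u)$ be the first vertex of $\gamma^u$ in $A\cup\{o\}$. For every $v$, all but at most $\sigma$ of the vertices $u$ in the basin of $v$ satisfy $v\in\gamma^{b(u)}$. By Lemma \ref{gain},
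\[
G(\Gamma)\geq\sum_uT_{b(u)}\geq\sum_vX_v\max(D_v-\sigma,0)\geq\frac12\sum_{v\in S_s}D_vX_v .
\]
Now \eqref{main} follows from Proposition \ref{good} (iv).

\medskip
{\it Step 2}. The set $S_s$ is connected and $\lambda\leq Ns^{-\beta}$. So \eqref{main} and Proposition \ref{good} (ii) give the upper bound in (i). This in turn gives (ii), because
\[
\sum_u\tau_s(u)=\sum_{v:D_v<s}D_v\leq\sum_{i\geq0:\,2^i<s}2^{i+1}|S_{2^i}|\leq CNs^{1/d}\log s .
\]
By (ii), at least half of the vertices are within distance $r=Cs^{1/d}\log s$ of $S_s$. Lemma \ref{geom} (ii) yields $N/2\leq C(|S_s|r^{d-1}+r^d)$. If $s\leq cN/\lambda^d$ and $c$ is small, the last term contributes at most $N/4$. The lower bound in (i) follows.

\medskip
{\it Step 3}. Since $k<N/2$, we have $m_k\geq1$. Lemma \ref{geom} (ii) gives $N/2\leq C(km_k^{d-1}+m_k^d)$. As $(N/k)^{1/(d-1)}\leq n$, this proves the lower bound in (iii).

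For the upper bound, let $s=K\big((N/k)\log(N/k)\big)^{1/\beta}$, where $K$ is a large constant. It suffices to show that $m_k\leq Cs^{1/d}\log s$. This is trivial if $s>N$. Otherwise, let $e(u)$ be the first vertex of $\gamma^u$ in $S_s$. By \eqref{main}, if $K$ is large enough,
\[
\sum_uT_{e(u)}=\sum_{v\in S_s}D_vX_v\leq k/16 .
\]
So at least $3N/4$ vertices $u$ satisfy $T_{e(u)}\leq k/(4N)$, and for them $e(u)\in\calC_k$, by \eqref{level}. By (ii), at least $3N/4$ vertices satisfy $\tau_s(u)\leq Cs^{1/d}\log s$. At least $N/2$ vertices have both properties.
\end{proof}

We now pass to infinite volume. Draw an arrow from each $v\ne o$ to $p(v)$, shift the picture by a uniform element of the torus, and extend it periodically to $\Z^d$. By compactness, the resulting distributions have subsequential weak limits as $n\to\infty$. Every limit is a stationary field of arrows, with one arrow leaving each vertex and no cycles. Basins, $S_s$ and $\tau_s$ are defined as before. Let $\gamma_0=0,\gamma_1,\gamma_2,\dots$ be the line that follows the arrows from the origin.

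\begin{corollary}\label{infinite}
For every such limit $\P_\infty$ and every $s\geq2$,
\[
c\,s^{-\beta}(\log s)^{1-d}\leq\P_\infty(D_0\geq s)\leq Cs^{-\beta}\log s .
\]
Almost surely, $\dist(0,\gamma_j)=j^{1+o(1)}$ and $D_{\gamma_j}=j^{d+o(1)}$ as $j\to\infty$.
\end{corollary}

\begin{proof}
For fixed $s$ and $r\geq1$, the variable $\tau_s(0)$ is bounded by $s$. This variable and the events $\{D_0\geq s\}$ and $\{\dist(0,S_s)\leq r\}$ depend on finitely many arrows. So Theorem \ref{exponents} gives the tail bounds and the estimate $\E_\infty\tau_s(0)\leq Cs^{1/d}\log s$. Together with Lemma \ref{geom} (ii), it also gives
\[
\P_\infty(\dist(0,S_s)\leq r)\leq Cr^{d-1}s^{-\beta}\log s .
\]
In particular, all basins are finite. By the Borel--Cantelli lemma, almost surely $\tau_{2^i}(0)\leq i^32^{i/d}$ and $\dist(0,S_{2^i})\geq i^{-3}2^{i/d}$ for all large $i$. If $j$ is large and $2^i\leq D_{\gamma_j}<2^{i+1}$, then
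\[
i^{-3}2^{i/d}\leq\dist(0,\gamma_j)\leq j\leq\tau_{2^{i+1}}(0)\leq(i+1)^32^{(i+1)/d}.
\]
Both claims follow.
\end{proof}

\section{Hack's law}\label{sec:hack}

The estimates of Section \ref{sec:exp} concern typical vertices. They say nothing about exceptional places, such as the vicinity of the peak. We will now show that no vertex has a long and thin basin. Let $h_v$ be the largest number of vertices in a segment of a gradient line that ends at $v$.

\begin{theorem}\label{hack}
With high probability, for every $v\in\calV$,
\[
cD_v^{1/d}\leq h_v\leq C\lambda^{2d}D_v^{1/d}\qquad\text{and}\qquad T_v\leq C\lambda^{2d}D_v^{-\beta}.
\]
In particular, every gradient line has at most $C\lambda^{2d}n$ vertices.
\end{theorem}

\begin{proof}
The lower bound holds because the basin of $v$ lies in $B(v,h_v)$. Let
\[
\Lambda=\max\Big(\lambda^{2d},\ \max_vT_vD_v^\beta\Big).
\]

{\it Step 1}. We claim that there is a constant $C_1\geq1$ such that, for all $u$ and $\sigma>0$,
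\begin{equation}\label{length}
|\{v\in\gamma^u:D_v\leq\sigma\}|\leq C_1\Lambda\sigma^{1/d}.
\end{equation}
We may assume that $\sigma\geq1$. The vertices of $\gamma^u$ with $2^i\leq D_v<2^{i+1}$ form a segment. The sum of $X$ over this segment is at most the value of $T$ at its first vertex, hence at most $\Lambda2^{-i\beta}$. So the sum of $D_vX_v$ over the segment is at most $2\Lambda2^{i/d}$. Sum over $i$ with $2^i\leq\sigma$ and apply Proposition \ref{good} (ii) to get \eqref{length}.

It remains to show that $\Lambda\leq C\lambda^{2d}$. We may assume that $\Lambda=T_vD_v^\beta$ for some $v$. Fix this $v$ and put
\[
s=D_v,\qquad t=T_v=\Lambda s^{-\beta},\qquad R=C_1\Lambda(16s)^{1/d}.
\]
Note that $st$ is a constant multiple of $R$.

\medskip
{\it Step 2}. We will find a vertex with small $T$ within distance $R$ of $v$, and show that there is none much closer. Let $y$ be the first vertex of $\gamma^v$ with $D_y>16s$, or $y=o$ if there is no such vertex. By \eqref{length}, $\dist(v,y)\leq R$. We have $T_o\leq C\lambda/N\leq t/4$ and $16^\beta\geq4$, so in both cases $T_y\leq t/4$.

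Let $\rho=c_1R/\lambda$, where $c_1\in(0,1)$ is a small constant. Note that $\rho\geq4$ for large $n$. We claim that
\begin{equation}\label{high}
T_z>t/2\qquad\text{for all }z\in B(v,\rho).
\end{equation}
Suppose that this fails at $z$, and let $\Gamma$ be a geodesic from $z$ to $v$. Apply Lemma \ref{gain} with $Q$ equal to the basin of $v$, and then Proposition \ref{good} (iii). We obtain
\[
st/2\leq G(\Gamma)\leq C\lambda(\rho+1)\leq 2Cc_1R,
\]
which is false if $c_1$ is small.

It follows from \eqref{high} that $o\notin B(v,\rho)$. In particular $\rho\leq dn$, so the ball $Q=B(v,\rho/4)$ has at least $c\rho^d$ vertices. It also follows, by the definition of $\Lambda$, that $D_z\leq2^{1/\beta}s\leq4s$ on $B(v,\rho)$.

\medskip
{\it Step 3}. We will find a small set $A\subset B(v,\rho)$ which meets $\gamma^u$ for every $u\in Q$. Define $\sigma$ by $C_1\Lambda\sigma^{1/d}=\rho/4$, so that $\sigma$ is a constant multiple of $s/\lambda^d$. Let
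\[
F=\{z\in B(v,\rho):D_z>\sigma\}.
\]
If $u\in Q$, then by \eqref{length} the first vertex of $\gamma^u$ with $D>\sigma$ lies in $B(v,\rho/2)$. Afterwards the line leaves $B(v,\rho)$. So it meets $F$ on every sphere with center $v$ and integer radius in $[\rho/2,\rho]$.

The sum $\sum_{z\in F}D_z$ is the number of pairs $(u,z)$ with $z\in F\cap\gamma^u$. Since $D\leq4s$ on $F$, \eqref{length} shows that every such $u$ lies in $B(v,2R)$ and belongs to at most $R$ pairs. Hence
\[
|F|\leq CR^{d+1}/\sigma\leq CR\Lambda^d\lambda^d .
\]
There are at least $\rho/4$ spheres to choose from. So one of them meets $F$ in a set $A$ with $|A|\leq C\Lambda^d\lambda^{d+1}$.

\medskip
{\it Step 4}. By Lemma \ref{geom} (iii), there is a connected set $\Gamma$ containing $A$, $v$ and $y$, with
\[
|\Gamma|\leq C\rho(\Lambda^d\lambda^{d+1})^\beta+R\leq C\rho\Lambda^{d-1}\lambda^d .
\]
For $u\in Q$ choose $b(u)\in A\cap\gamma^u$. Then $T_{b(u)}-T_y\geq t/4$, by \eqref{high}. Lemma \ref{gain} and Proposition \ref{good} (iii) give
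\[
c\rho^dt\leq G(\Gamma)\leq C\rho\Lambda^{d-1}\lambda^{d+1}.
\]
But $\rho^{d-1}t$ is a constant multiple of $\Lambda^d\lambda^{1-d}$. Therefore $\Lambda\leq C\lambda^{2d}$.
\end{proof}

\begin{corollary}\label{growth}
With high probability,
\begin{align*}
&ck/\lambda^{2d^2+1}\leq\diam\calC_k\leq k&&\text{for all }2\leq k\leq n,\\
&\max_u\dist(u,\calC_k)\leq C\lambda^{4d}(N/k)^{1/(d-1)}&&\text{for all }n\leq k\leq N.
\end{align*}
\end{corollary}

\begin{proof}
The upper bound on the diameter holds because $\calC_k$ is connected. Let $r\in[1,n/4]$ be an integer. Choose $u$ with $\dist(u,o)\geq n/2$, and $b\in\gamma^u$ with $\dist(b,o)=r$. Then $h_b\geq n/4$, so $D_b\geq cN/\lambda^{2d^2}$ by Theorem \ref{hack}. Apply Lemma \ref{gain} and Proposition \ref{good} (iii) to a geodesic from $o$ to $b$. This gives $D_bT_b\leq C\lambda r$. By Proposition \ref{good} (i), $b\in\calC_k$ whenever $k\geq C\lambda^{2d^2+1}r$. Together with the trivial bound $\diam\calC_k\geq1$, this proves the first claim.

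Let $k\geq n$ and $s=(C\lambda^{2d}N/k)^{1/\beta}$, with $C$ large. By Theorem \ref{hack} and \eqref{level}, $\calC_k$ contains $o$ and all vertices with $D_v\geq s$. Every gradient line reaches one of these vertices within $C\lambda^{2d}s^{1/d}$ steps. This proves the second claim.
\end{proof}

\section{The planar case}\label{sec:plane}

In the plane, a straight line is a barrier to rivers of all sizes. Opening it produces a gain at every scale, while its cost contains only one logarithm. This leads to sharp estimates.

\begin{theorem}\label{plane}
Let $d=2$ and fix $\eps\in(0,1)$. With high probability, the following hold, with constants that do not depend on $\eps$.

(i) For all $2\leq s\leq N$,
\[
cN\log s\leq\sum_v\sqrt{\min(D_v,s)}\leq CN\log s .
\]

(ii) Let $k_0\in[n,N/4]$ be dyadic. For all but a fraction $\eps$ of the dyadic numbers $k\in[k_0,N/4]$,
\[
cN/k\leq m_k\leq (C/\eps)N/k .
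\]

(iii) For all $(\log n)^2\leq k\leq n^{1-\eps}$, we have $c\eps k\leq\diam\calC_k\leq k$.
\end{theorem}

\begin{proof}
{\it Step 1}. Let $\gamma^u_t=\{v\in\gamma^u:T_v>t\}$. This is an initial segment of $\gamma^u$. Let $\rho_t(u)=1+\max\{\dist(u,v):v\in\gamma^u_t\}$, with $\rho_t(u)=0$ if the segment is empty. We will show that, for every dyadic $w<n$,
\begin{equation}\label{crofton}
\sum_u\int_0^\infty\min(w,\rho_t(u))\,dt\leq CN\log(2w).
\end{equation}
For $z=0,\dots,w-1$, let $\Gamma_z$ be the union of $\Pi_w$ and the set of vertices with at least one coordinate congruent to $z$ modulo $w$. This is a $w$-network. Apply Lemma \ref{gain}, with $b(u)$ the first vertex of $\gamma^u$ in $\Gamma_z$, and then Proposition \ref{good} (iv). We obtain
\[
\sum_u\int_0^\infty\mathbf 1_{\{\gamma^u_t\cap\Gamma_z\neq\emptyset\}}\,dt\leq G(\Gamma_z)\leq CNw^{-1}\log(2w).
\]
On $\gamma^u_t$, one of the two coordinates takes all values in a cyclic interval with at least $\rho_t(u)/2$ elements. This interval contains at least $\rho_t(u)/4$ consecutive integers from $\{0,\dots,n-1\}$. So $\gamma^u_t$ meets $\Gamma_z$ for at least $\min(w,\rho_t(u)/4)$ values of $z$. Summing over $z$ gives \eqref{crofton}.

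\medskip
{\it Step 2}. We prove (i). Let $w$ be the largest dyadic number less than $\sqrt s$. If $v\in\gamma^u$ and $T_v-X_v\leq t<T_v$, then $\rho_t(u)\geq1+\dist(u,v)$. For a fixed $u$, these intervals of $t$ are disjoint. At least half of the vertices $u$ in the basin of $v$ satisfy $1+\dist(u,v)\geq c\sqrt{D_v}$. Hence \eqref{crofton} implies that
\[
\sum_vD_vX_v\sqrt{\min(D_v,s)}\leq CN\log s .
\]
In the next formula, $\sigma$ runs over the dyadic numbers not exceeding $s$. By Proposition \ref{good} (ii),
\begin{align*}
\sum_v\sqrt{\min(D_v,s)}&\leq C\sum_\sigma\sqrt\sigma\,|S_\sigma|
\leq C\sum_\sigma\sqrt\sigma\Big(\lambda+\sum_{v\in S_\sigma}D_vX_v\Big)\\
&\leq C\lambda\sqrt s+C\sum_vD_vX_v\sqrt{\min(D_v,s)}\leq CN\log s .
\end{align*}

The lower bound holds for every spanning tree (compare \cite{MCFCB,BBB}), and we include a proof. We may assume that $s\geq16$. Let $r\leq\sqrt s/4$ be dyadic. At least half of the gradient lines have $r$ or more vertices. So there are at least $Nr/2$ pairs $(u,v)$ such that $v$ is among the first $r$ vertices of $\gamma^u$. A given $v$ belongs to at most $\min(D_v,5r^2)$ such pairs. Thus $\sum_v\min(D_v,r^2)/r\geq N/10$. Now sum over $r$, using the bound $\sum_r\min(D_v,r^2)/r\leq C\sqrt{\min(D_v,s)}$.

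\medskip
{\it Step 3}. We prove (ii). The lower bound is part of Theorem \ref{exponents} (iii). Let $w$ be the largest dyadic number less than $\min(n,(N/k_0)^2)$. By the same theorem and the trivial bound $m_k\leq n$, we have $m_k\leq Cw$ for all $k\in[k_0,N/4]$.

If $k/(8N)\leq t<k/(4N)$, then $\dist(u,\calC_k)\leq\rho_t(u)$, by \eqref{level}. So $\rho_t(u)\geq m_k$ for at least half of the vertices $u$. These intervals of $t$ are disjoint for distinct dyadic $k$. Hence \eqref{crofton} gives
\[
\sum_k km_k/N\leq C\log(N/k_0),
\]
where the sum is over dyadic $k\in[k_0,N/4]$. The sum has at least $c\log(N/k_0)$ terms, so (ii) follows from Markov's inequality.

\medskip
{\it Step 4}. We prove (iii). Let $r\in[1,n^{1-\eps}]$ be an integer and let $Q=\{-r,\dots,r\}^2$, taken modulo $n$. Let $\Gamma$ consist of the $8r$ vertices on the sides of $Q$ and a segment joining them to $o$, so that $|\Gamma|=9r$. Call $u$ \emph{far} if $\dist(u,o)>n/4$. At least $N/2$ vertices are far. If $u$ is far and $v\in\gamma^u\cap Q$, then $h_v\geq n/8$, and so $D_v\geq\sigma:=cN/\lambda^8$ by Theorem \ref{hack}. Let
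\[
\Sigma=\{v\in S_\sigma:\gamma^v\subset Q\}.
\]
This set is connected. We will show that $|\Sigma|\leq Cr/\eps$.

Let $\delta=N^{-2}$ on $\Gamma$, $\delta=\lfloor n^\eps\rfloor$ on $\Sigma\setminus\Gamma$, and $\delta=1$ elsewhere. Route every vertex along its gradient line until it meets $\Gamma$, and then inside $\Gamma$ to $o$. A vertex of $\Sigma\setminus\Gamma$ is used only by routes that start in $Q$. By Proposition \ref{good} (ii), it contributes at most $9r^2n^\eps C\lambda/\sigma\leq1$ to the total $\delta X$-weight of the routes. A vertex of $\Gamma$ contributes at most $N\cdot N^{-2}C\lambda\leq1$. Hence $H(\delta X)\leq H(X)+|\Sigma|+9r$. Proposition \ref{good} (v) yields
\[
(|\Sigma|-9r)\log\lfloor n^\eps\rfloor-36r\log n\leq C(|\Sigma|+r+\lambda).
\]
For large $n$, this implies that $|\Sigma|\leq Cr/\eps$.

For a far vertex $u$, let $b(u)$ be the last vertex of $\gamma^u$ on the sides of $Q$. Then $\gamma^{b(u)}\subset\Sigma$, so
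\[
\sum_{u\text{ far}}T_{b(u)}\leq\sum_{v\in\Sigma}D_vX_v\leq C(r/\eps+\lambda).
\]
Thus some vertex on the sides of $Q$ has $T\leq C(r/\eps+\lambda)/N$. By Proposition \ref{good} (i), it belongs to $\calC_k$ whenever $k\geq C(r/\eps+\lambda)$. Taking $r=\lfloor c\eps k\rfloor$ with a small $c$ completes the proof.
\end{proof}

\begin{remark}\label{open}
We do not know whether the exceptional scales allowed in Theorem \ref{plane} (ii) actually occur. In particular, the theorem does not remove the logarithms at the largest scale, where $k$ is comparable to $n$. This is the scale that matters for the question in \cite{twinp,flood} about two peaks on a square torus, and our estimates do not answer that question.
\end{remark}

\section{Boundaries and gradient lines}\label{sec:local}

Clearly $|\prt\calC_k|\leq\min(2dk,N-k)$. The next theorem shows that this bound has the right order for every $k$. Its proof is a direct counting argument.

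\begin{theorem}\label{boundary}
There is a constant $c_1>0$ such that, for $1\leq k<N$ and $j=\lfloor c_1\min(k,N-k)\rfloor$,
\[
\P(|\prt\calC_k|\leq j)\leq2^{-j}.
\]
\end{theorem}

\begin{proof}
Assume that $j\geq1$, and consider a labeling with $|\prt\calC_k|\leq j$. Call $v\in\calC_k$ \emph{interior} if all its neighbors are in $\calC_k$. Call it \emph{essential} if it is the only higher neighbor of some vertex. Note that $o$ is essential.

At least $k-2dj$ vertices are interior, so at least $d(k-2dj)$ edges have both ends in $\calC_k$. Let $k_2$ be the number of vertices of $\calC_k$ with two or more higher neighbors. Counting each edge at its lower end gives $k+2dk_2\geq d(k-2dj)$, so $k_2\geq k/(2d)-dj$. An essential interior vertex is the only higher neighbor of some vertex of $\calC_k$, so there are at most $k-k_2$ essential interior vertices. If $c_1$ is small, it follows that at least $k/(4d)$ vertices are interior and not essential. Among them we can choose a set $F$ with mutual distances at least 3 and $|F|\geq c_2k$, where $c_2$ depends only on $d$. We take $c_1\leq c_2/8$.

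List the vertices in the decreasing order of labels. Choose $I\subset F$ with $|I|=j$, remove $I$ from the list, and reinsert its elements anywhere after the last element of $\calC_k\setminus I$. This can be done in at least $(c_2k/j)^j(N-k)^j$ ways. The new list again defines a labeling whose only peak is $o$. Indeed, a vertex of $I$ now comes after all its neighbors. Any other vertex has at most one neighbor in $I$, and that neighbor was not essential.

Given the new list, we know $\calC_k\setminus I$, which consists of its first $k-j$ entries. The boundary of this set contains $I$ and has at most $2j$ elements. So there are at most $4^j$ choices for $I$, and at most $k^j$ choices for the old positions of its elements. These data determine the original labeling. By double counting,
\[
\P(|\prt\calC_k|\leq j)\leq\frac{4^jk^j}{(c_2k/j)^j(N-k)^j}=\Big(\frac{4j}{c_2(N-k)}\Big)^j\leq2^{-j}.\qedhere
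\]
\end{proof}

Our last result concerns the straightness of gradient lines. As in \cite[Thm.~5.1]{twinp}, we compare the length of a path with the distance that it covers. A geodesic of the torus is locally a monotone staircase, and we make no claim about its direction.

\begin{theorem}\label{straight}
Fix $\eps\in(0,1)$. With high probability, for every gradient line $(\gamma_0,\dots,\gamma_J)$ with $J\geq n^\eps$ and every integer $\ell\geq1$,
\[
\sum_{i=0}^{\lfloor J/\ell\rfloor-1}\big(\ell-\dist(\gamma_{i\ell},\gamma_{(i+1)\ell})\big)\leq\frac{C}{\eps}\,J\,\frac{\log\ell+\log\log n}{\log n}.
\]
\end{theorem}

Call the segments $(\gamma_{i\ell},\dots,\gamma_{(i+1)\ell})$ \emph{windows}. If $\ell=n^{o(1)}$, the theorem says that most windows cover the distance $(1-o(1))\ell$. If $\ell$ is fixed, all but a fraction $O(\log\log n/\log n)$ of the windows are exact geodesics. This is the same rate as in \cite[Thm.~5.1]{twinp} for ladders.

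\begin{proof}[Proof of Theorem \ref{straight}]
We may assume that $\ell\leq n^{\eps/2}$, since otherwise the bound is trivial for $C\geq2$. By Theorem \ref{hack}, there is an integer $\Lambda$ with $1\leq\Lambda\leq C\lambda^{2d}$ such that $h_v\leq\Lambda D_v^{1/d}$ for all $v$. Let $\gamma$ denote the given line, and put
\[
\sigma_0=(\ell\Lambda^{d-1}\lambda)^d,\qquad\sigma=3d\ell\sigma_0 .
\]

{\it Step 1}. A \emph{tributary} is a vertex $z\notin\gamma$ with $p(z)\in\gamma$. It is \emph{large} if $D_z\geq\sigma_0$. The basins of tributaries are disjoint. Those with $a\leq D_z<2a$ lie within distance $\Lambda(2a)^{1/d}$ of $\gamma$. By Lemma \ref{geom} (ii), there are at most $C(J\Lambda^{d-1}a^{-1/d}+\Lambda^d)$ such tributaries. Summing over $a=\sigma_0,2\sigma_0,4\sigma_0,\dots$ up to $N$, we see that there are at most $C(J/(\ell\lambda)+\Lambda^d\lambda)$ large tributaries.

Call a window \emph{good} if no large tributary joins it and all its vertices satisfy $s\leq D_v<2s$ for a single dyadic $s\geq n^{\eps/2}$. At most $\Lambda(2n^{\eps/2})^{1/d}$ vertices of $\gamma$ have $D_v<2n^{\eps/2}$, and $D$ crosses a power of 2 in at most $C\lambda$ windows. Since $J\geq n^\eps$ and $\ell\leq n^{\eps/2}$, the windows that are not good have total length at most $CJ/\lambda$. So we only need to estimate the terms that come from good windows.

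\medskip
{\it Step 2}. Fix a dyadic $s\geq n^{\eps/2}$. Let $\Sigma$ be the union of the windows on which $s\leq D_v<2s$, and assume that it is not empty. It is a segment of $\gamma$. Let $\Gamma$ be obtained from $\Sigma$ by replacing each good window with a geodesic between its endpoints. Then $\Gamma$ is connected, and $|\Gamma|\leq|\Sigma|-E_s$, where $E_s$ is the contribution of these good windows to the sum in the theorem. Put
\[
\delta=\frac1{s\lambda}\ \text{ on }\Gamma\setminus\Sigma,\qquad
\delta=\frac1\lambda\ \text{ on }\Gamma\cap\Sigma,\qquad
\delta=\frac s{\sigma\lambda}\ \text{ on }\Sigma\setminus\Gamma,
\]
and $\delta=1$ elsewhere.

Fewer than $2s$ vertices have gradient lines that meet $\Sigma$. Route each of them along its gradient line until it meets $\Gamma\cap\Sigma$, then along a self-avoiding path in $\Gamma$ to the last vertex of $\Sigma$, and then along $\gamma$. Route all other vertices along their gradient lines.

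By Proposition \ref{good} (ii), $X\leq C\lambda$ everywhere and $X\leq C\lambda/s$ on $\Sigma$. So $\delta X\leq C/s$ on $\Gamma$, and the parts of the routes from $\Gamma\cap\Sigma$ to the last vertex of $\Sigma$ have total weight at most $C|\Gamma|$. A vertex of $\Sigma\setminus\Gamma$ lies in the interior of a good window. It is used only by routes that first meet $\Sigma$ in the interior of that window, and there are at most $\ell(1+2d\sigma_0)\leq\sigma$ of those. So it contributes at most $C$. The remaining parts of the routes are parts of the original gradient lines, and $\delta\leq1$ on them. Hence
\[
H(\delta X)\leq H(X)+C|\Sigma| .
\]
On the other hand, $|\Sigma\setminus\Gamma|-|\Gamma\setminus\Sigma|\geq E_s$, so
\[
\sum_v\log\delta_v\geq E_s\log s-|\Sigma|\log(\sigma\lambda^2).
\]
We have $\log(\sigma\lambda^2)\leq C(\log\ell+\log\lambda)$, and Proposition \ref{good} (v) gives
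\[
E_s\log s\leq C|\Sigma|(\log\ell+\log\lambda)+C\lambda .
\]
There are at most $C\lambda$ values of $s$, each satisfies $\log s\geq(\eps/2)\log n$, and the corresponding segments $\Sigma$ are disjoint. Summing over $s$ completes the proof.
\end{proof}

\end{document}
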